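# Miniversal Deformations of the Nilpotent Parts of Kac–Moody Algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper is about the deformations of the complex Lie algebra $L$ defined by the Serre relations of a symmetrizable generalized Cartan matrix, that is, of the maximal nilpotent subalgebra of a Kac–Moody algebra. All formal deformations of a Lie algebra are induced from its miniversal deformation. Fialowski and Fuchs [FiFu] gave an inductive construction of this object and carried it through for the nilpotent part of the Virasoro algebra, where the base consists of three curves.

For Kac–Moody algebras, low-dimensional cohomology and particular families have been known. The space $H^2(L;L)$ was computed by Leger and Luks [LL] in finite type and by Fialowski [Fi] in affine type. In indefinite type, Morita and Zhao [MZ] found $H^1(L;L)$. Two families of flat deformations are well known: the generalized Onsager algebras [Be], and the electrical Lie algebras [LP], [BGG], whose relation to wonderful varieties is treated in [El]. We know of no infinite-dimensional Kac–Moody algebra for which the miniversal deformation of $L$ has been determined.

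We determine it for every symmetrizable Cartan matrix of indefinite type. Add arbitrary lower terms to the Serre relations, and let $X$ be the affine scheme of those coefficients for which the resulting algebra does not collapse. We prove that this algebraic family is miniversal at the origin and versal at each of its points (Theorem 3.2). We then list all points of $X$ by explicit formulas (Theorem 5.2). A point is given by an element of the Cartan subalgebra at each vertex of the Dynkin diagram and by a number at certain edges, subject to two integrality conditions. For example, for $E_{10}$ the space of infinitesimal deformations has dimension 109, and the base has dimension 30.

The integrality conditions have the form of Luna's axioms for spherical systems [Lu], which Pezzini [P] also met for Kac–Moody groups. A different deformation problem leads to these axioms in the work of Cupit-Foutou [CF]. Here they come from the Jacobi identity for an abstract Lie algebra, and no result on spherical varieties is used.

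Our results have two limits. The list describes the reduced scheme of $X$; its nilpotents are defined only through the flatness condition. Also, the list remains valid in affine type and in finite type of rank at least 4, but in these types $L$ has further deformations, which we do not classify. In affine type the list still contains every filtered Lie algebra whose associated graded algebra is $L$.

Section 1 defines $X$, Section 2 computes the cohomology we need, and Section 3 proves versality. Section 4 reduces the vanishing of all obstructions to a calculation in $\mathfrak{sl}_2$-modules. Section 5 gives the list and proves that its members are flat, and Section 6 shows that it is complete. Examples are in Section 7.

## 1. Deformed Serre relations

**1.1.** Let $(a_{ij})_{i,j\in I}$ be an indecomposable symmetrizable generalized Cartan matrix, and $r=|I|$. In finite type we assume $r\ge4$. For $i\ne j$ put $n_{ij}=-a_{ij}$. Standard facts about roots are taken from [K].

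Let $Q$ be the root lattice, with basis $\alpha_i$, positive cone $Q_+$, and the usual partial order and height. Put $\mathfrak h=\operatorname{Hom}(Q,\mathbb C)$, and write $\gamma(u)$ for the pairing. Define $h_i\in\mathfrak h$ by $\alpha_j(h_i)=a_{ij}$, so that $s_iu=u-\alpha_i(u)h_i$.

The algebra $L$ has generators $e_i$ and relations
$$S_{ij}=(\operatorname{ad}e_i)^{n_{ij}+1}e_j,\qquad\text{of weight}\quad\sigma_{ij}=\alpha_j+(n_{ij}+1)\alpha_i .$$
By [GK] it is the sum of the positive root spaces. The weight $\sigma_{ij}$ is not a root. The positive roots below it are $\alpha_i$ and $\alpha_j+l\alpha_i$, $0\le l\le n_{ij}$, all of multiplicity one.

Let $N_i\subset L$ be the sum of the root spaces other than $\mathbb Ce_i$. The reductive algebra $\mathfrak l_i=\mathbb Cf_i\oplus\mathfrak h\oplus\mathbb Ce_i$, with $[e_i,f_i]=h_i$, acts on $N_i$ locally finitely by derivations.

For $w$ in the Weyl group put $\sigma_w=\rho-w\rho$. We use the theorem of Garland and Lepowsky [GL]: *the weights of $H_k(L)$ are the $\sigma_w$ with $\ell(w)=k$, each with multiplicity one, and each $H_k(N_i)$ is finite-dimensional.* Elements of length 2 correspond to Serre relations, where $S_{ij}$ and $S_{ji}$ count as one relation if $n_{ij}=0$.

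**1.2.** Consider generators $b_i$ and relations
$$R_{ij}=\chi_{ij}(\operatorname{ad}b_i)\,b_j-q_{ij}b_i ,\tag{1}$$
where $\chi_{ij}(z)$ is monic of degree $n_{ij}+1$. If $n_{ij}=0$, we require $q_{ij}=\chi_{ji}(0)$, so that $R_{ji}=-R_{ij}$.

Give the coefficient of $z^{n_{ij}+1-l}$ in $\chi_{ij}$ the weight $l\alpha_i$, and give $q_{ij}$ the weight $\alpha_j+n_{ij}\alpha_i$. Then (1) is homogeneous. A collection $x$ of coefficients in a commutative algebra $A$ defines a Lie $A$-algebra $L_x$.

Fix a set $\mathcal M$ of Lie monomials forming a basis of $L$. By induction on the height, $\mathcal M$ spans $L_x$.

**Definition 1.1.** The collection $x$ is *flat* if $\mathcal M$ is a basis of $L_x$.

Flat collections are the points of a closed subscheme $X$ of the space of coefficients. Its ideal is generated by the coefficients of all linear relations among the elements of $\mathcal M$ over the polynomial ring. Thus we have a deformation of $L$ with base $\mathbb C[X]$.

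Over $\mathbb C$, flatness means that the leading terms of the ideal generated by (1) span exactly the Serre ideal. Leading terms are always taken with respect to the height.

The ideal of $X$ is homogeneous, and the corresponding torus acts by rescaling the $b_i$. Hence, if $x\in X$ and $J\subset I$, we get a point $x^J\in X$ by deleting all coefficients whose weights are not supported on $J$.

Let $C_-\subset C^*(L;L)$ consist of the cochains which strictly lower weights in the partial order.

**Lemma 1.2.** *Suppose that a Lie bracket on $A\otimes L$ differs from the original one by an element of $A\otimes C^2_-$. Then $b_i\mapsto e_i$ identifies $L_x$ with this Lie algebra, for a unique $x\in X(A)$.*

*Proof.* Evaluated with the new bracket, the monomials of $\mathcal M$ change by terms of lower weight, so they remain a basis. The value of $S_{ij}$ is a combination of monomials of weight less than $\sigma_{ij}$, and by 1.1 this gives a relation (1). The resulting homomorphism takes the spanning set $\mathcal M$ of $L_x$ to a basis. ∎

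## 2. Adjoint cohomology

**2.1.** Write $H^k=H^k(L;L)$. The minimal resolution of the trivial $L$-module has finitely generated terms. Therefore $H^k$ is the direct sum of its weight spaces, and $H^k_\mu$ is a subquotient of $\bigoplus_{\ell(w)=k}L_{\mu+\sigma_w}$.

**Lemma 2.1.** *Let $\mu\in Q$ be dominant, $\ell(w)\le2$, and let $\mu+\sigma_w$ be a positive root. Then $\mu$ is a positive root, or else $\mu=0$ and $\ell(w)=1$.*

*Proof.* Put $\beta=\mu+\sigma_w$. If $w=s_j$, then $\beta(h_j)\ge2$, so $\beta=\alpha_j$ or $\beta-\alpha_j$ is a positive root.

If $w=s_is_j$, then $\beta(h_i)\ge n_{ij}+2$. The equality $\beta=\alpha_i$ would give $\mu=-\alpha_j$, which is not dominant. So the $\alpha_i$-string through $\beta$ consists of positive roots, and it contains $\mu+\alpha_j$. The first case now applies, and $\mu\neq0$ since $\sigma_{ij}$ is not a root. ∎

**2.2.** The other weights are treated by reflections, as in Demazure's proof of Bott's theorem [D]. Put $s_i\cdot\mu=s_i\mu-\alpha_i$. The $\mathfrak l_i$-module $Z^k=H^k(N_i;N_i)$ is a sum of finite-dimensional irreducibles. Let $m^k(\lambda)$ be the multiplicity of the one with highest weight $\lambda$. The Hochschild–Serre sequence for $N_i\subset L$ gives
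$$\dim H^k(L;N_i)_\mu=\begin{cases}m^k(\mu),&\mu(h_i)\ge0,\\0,&\mu(h_i)=-1,\\ m^{k-1}(s_i\cdot\mu),&\mu(h_i)\le-2.\end{cases}\tag{2}$$
Since $L/N_i=\mathbb Ce_i$, we also have an exact sequence
$$H^{k-1}(L)\otimes e_i\to H^k(L;N_i)\to H^k\to H^k(L)\otimes e_i\to H^{k+1}(L;N_i).\tag{3}$$

Call a weight *$k$-exceptional* if it is obtained from a dominant positive root by at most $k$ operations $\mu\mapsto s_i\cdot\mu$; in affine type, by at most $k-1$ of them.

In indefinite type there are no dominant positive roots ([K], Theorem 4.3), and so no exceptional weights. In affine type the 2-exceptional weights are $p\delta$ and $p\delta-\alpha_i$ with $p\geq1$. In finite type they have at least two positive coordinates. In no case does such a weight lie in $-Q_+$ or in a coset $-\alpha_j+\mathbb Z\alpha_i$, $j\ne i$.

Part (i) below is known from [LL], [Fi] and [MZ].

**Proposition 2.2.** (i) *We have $H^1_0=\mathfrak h$, and $H^1_\mu=0$ for all other $\mu$ which are not 1-exceptional.*

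(ii) *Let $\mu$ be not 2-exceptional. Then $\dim H^2_\mu$ is at most $r-1$ for $\mu=-\alpha_i$, at most 1 for $\mu=-2\alpha_i$, at most 1 for $\mu=-\alpha_j-n_{ij}\alpha_i$ with $n_{ij}>0$, and zero otherwise.*

*Proof.* In affine type, a central element of $L$ of weight $p\delta$ would also be killed by all $f_i$, so it is zero. Together with Lemma 2.1 this settles the dominant weights in degrees at most 2. Otherwise choose $i$ with $\mu(h_i)<0$ and use (2) and (3).

For $k=0,1$, the weights of $H^k(L)\otimes e_i$ are nonnegative on $h_i$. This gives first $H^0_\mu=0$ outside the 0-exceptional weights, then the same for $m^0$, and then (i).

By (i) and (3), outside the 1-exceptional weights $m^1$ vanishes except that $m^1(0)=r-1$ and $m^1(\alpha_i)\le1$. By (2), these contribute to $H^2$ at $-\alpha_i$ and $-2\alpha_i$. Finally, a weight $\alpha_i-\sigma_{kj}$ of $H^2(L)\otimes e_i$ is negative on $h_i$ only if $k=i$ and $n_{ij}>0$. ∎

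**Corollary 2.3.** *The weights of $Z^2$ in the coset $-\alpha_j+\mathbb Z\alpha_i$ are among $-(\alpha_j+l\alpha_i)$, $-1\le l\le n_{ij}+1$. The two extreme ones have multiplicity at most one.*

*Proof.* By (2), (3) and (ii), the highest weights in this coset are $\alpha_i-\alpha_j$, at most once, and weights $\le-\alpha_j$. ∎

## 3. The miniversal deformation

**3.1.** We use the terms *versal* and *miniversal* as in [FiFu], Definition 1.11.

**Lemma 3.1.** *The differential of the family over $X$ identifies $T_0X$ with $\bigoplus_{\nu>0}H^2_{-\nu}$.*

*Proof.* It is onto by Lemma 1.2. If a tangent vector of weight $\nu$ gives a trivial deformation, then it is trivialized by a linear map $L\to L$ of weight $-\nu$. Such a map kills the generators. So the relations are undeformed, and the vector is zero. ∎

**Theorem 3.2.** *Let the Cartan matrix be of indefinite type. The completion of the family over $X$ at a point $x$ is a versal deformation of $L_x$. At $x=0$ it is the miniversal deformation of $L$.*

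*Proof.* Identify the spaces $L_x$ and $L$ by means of $\mathcal M$. The differential $\delta_x$ of $L_x$ preserves $C_-$. It also preserves the space $C_b$ of cochains which raise the height by a bounded amount.

We claim that $H^2(C_b/C_-,\delta_x)=0$. Represent a cocycle by a cochain with no components in $C_-$. Its part of top degree with respect to the height is a cocycle of $L$. By Proposition 2.2 this part is $\delta\psi$, with $\psi$ of the same degree. Subtract $\delta_x\psi$ and repeat. The degrees tend to $-\infty$, so the sum of the $\psi$'s is finite on each argument. The claim follows.

Take a formal deformation of $L_x$ with base $(A,\mathfrak m)$. Lift the generators and use $\mathcal M$ as a basis. Modulo $\mathfrak m^{k+1}$, the finitely many relations (1) hold up to terms with coefficients in $\mathfrak m$ and of height at most some $c$. Hence the bracket raises the height by at most $kc$.

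Suppose that modulo $\mathfrak m^k$ the bracket has the form of Lemma 1.2. By the Jacobi identity, its deviation from this form modulo $\mathfrak m^{k+1}$ is a cocycle of $(C_b/C_-)\otimes\mathfrak m^k/\mathfrak m^{k+1}$. So it can be removed by a change of basis from $1+\mathfrak m^k\otimes C^1_b$. In the limit, Lemma 1.2 gives a homomorphism $\widehat{\mathcal O}_{X,x}\to A$ which induces the given deformation.

Minimality at $0$ follows from Lemma 3.1. ∎

**3.2.** The same induction gives a global statement.

**Corollary 3.3.** *Let the Cartan matrix be of affine or indefinite type. Let $M=\bigcup M_k$, $M_0=0$, be a Lie algebra with an increasing filtration whose associated graded algebra is $L$, graded by the height. Then $M\cong L_x$ for some $x\in X(\mathbb C)$.*

*Proof.* Split the filtration and write the bracket as $\sum\mu_k$, where $\mu_k$ lowers the height by $k$. If $\mu_1,\dots,\mu_{k-1}\in C_-$, then $\delta\mu_k\in C_-$. So the part of $\mu_k$ outside $C_-$ is a cocycle. It is a coboundary, because exceptional weights have positive height, and a change of splitting removes it. These changes stabilize on each $M_k$, and Lemma 1.2 applies. ∎

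## 4. A criterion of flatness

**4.1.** Unless stated otherwise, the coefficients are now complex numbers. Fix $i$ and $u\in\mathfrak h$, and put $B=\operatorname{ad}(e_i+u)$. For $\beta\in Q$ with $\beta(h_i)\le0$ define
$$P_\beta(z)=\prod_{l=0}^{-\beta(h_i)}\bigl(z-(\beta+l\alpha_i)(u)\bigr).$$
Call $\gamma\in Q$ *resonant* if
$$(\gamma+l\alpha_i)(u)=0\quad\text{for some integer } l \text{ with } 0\le l\le-\gamma(h_i).$$
Neither notion changes when $u$ is replaced by $s_iu$. A sum of resonant weights is resonant.

The polynomials $P_{\alpha_j}$, $j\ne i$, determine $u$ up to $s_i$. Indeed, the mean of the roots of $P_{\alpha_j}$ is $\frac12\alpha_j(u+s_iu)$, and their common difference is $\pm\alpha_i(u)$. All these means vanish exactly when $u\in\mathbb Ch_i$, and then each $P_{\alpha_j}$ is even or odd.

**Lemma 4.1.** *Let $y\neq0$ be a lowest weight vector of weight $\beta$ in a finite-dimensional $\mathfrak l_i$-module, and let $\sigma(h_i)\le0$. Then $P_\sigma(B)y=0$ if and only if $\sigma-\beta$ is resonant.*

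*Proof.* The minimal polynomial of $B$ on $y$ is $P_\beta$. If $\alpha_i(u)\ne0$, the divisibility $P_\beta\mid P_\sigma$ is the inclusion of one arithmetic progression in another, which is the stated condition. If $\alpha_i(u)=0$, both conditions say that $(\sigma-\beta)(u)=0$ and $(\sigma-\beta)(h_i)\le0$. ∎

**4.2.** For $j\ne i$ let $V_j$ be the irreducible $\mathfrak l_i$-module with lowest weight vector $e_j$. Let $\mathfrak p_i$ be the semidirect product of $\mathfrak l_i$ with the free Lie algebra on $\bigoplus V_j$. It maps onto $\mathfrak l_i\ltimes N_i$. The elements $e_j$, $j\in I$, generate a subalgebra of $\mathfrak p_i$ whose defining relations are the $S_{ij}$ with this fixed $i$.

**Definition 4.2.** A *model of $x$ at $i$* is a collection of elements
$$b_i=e_i+u,\qquad b_j=e_j+\eta_j\quad(j\ne i),\qquad u\in\mathfrak h,\quad \eta_j\in\mathfrak h+\mathbb Cf_i,$$
of $\mathfrak p_i$ such that $\chi_{ij}=P_{\alpha_j}$ and $\chi_{ij}(B)\eta_j=q_{ij}b_i$ for all $j\ne i$.

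Let $F$ be the free Lie algebra on $r$ generators. A model defines a map $F\to\mathfrak p_i$ which kills all $R_{ij}$. Comparing leading terms, we see that these elements generate its kernel, and that the leading terms of the kernel span the ideal generated by the $S_{ij}$.

Call the remaining relations *outer*. They are the $R_{jk}$ with $j\ne i$, where $n_{ij}>0$ if $k=i$. Put $v_l=(\operatorname{ad}e_j)^le_k\in\mathfrak p_i$. This is a lowest weight vector unless $k=i$ and $l\le1$. In particular $S_{jk}$ is one. In a model, by induction on the power of $\operatorname{ad}b_j$,
$$R_{jk}-S_{jk}\in\mathfrak h+\mathbb Cf_i+\mathbb Ce_j+\sum_{l\le n_{jk}}\mathbb Cv_l .\tag{4}$$

**Proposition 4.3.** *If $x$ is flat, then in every model at $i$*
$$P_{\sigma_{jk}}(B)\,R_{jk}=0\quad\text{for all outer relations.}\tag{5}$$
*Conversely, if for every $i$ there is a model satisfying* (5)*, then $x$ is flat.*

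*Proof.* Let $E$ be the $\mathfrak l_i$-module generated by the right side of (4). It is the sum of $\mathfrak l_i$ and of irreducible modules whose degrees are distinct modulo $\alpha_i$ and whose images in $N_i$ are nonzero. So $E$ embeds in $\mathfrak l_i\ltimes N_i$. The left side of (5) lies in $E$, and if $x$ is flat, its leading term vanishes in $L$. Hence it is zero.

For the converse we use the standard method of lifting syzygies. Let $J\subset F$ be the Serre ideal. Let $M$ be the free $U(F)$-module with a generator $\xi_v$ of weight $\sigma_v$ for each element $v$ of length 2. Define $\partial_0,\partial\colon M\to F$ by $\partial_0\xi_v=S_v$ and $\partial\xi_v=R_v$.

It suffices to show that $\operatorname{Ker}\partial_0$ is generated by leading terms of elements of $\operatorname{Ker}\partial$. For then a preimage of least height of a nonzero element of $\partial M$ has its leading term outside $\operatorname{Ker}\partial_0$, and so the leading term of that element is in $J$.

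Let $K$ be the span of the elements $(\partial_0a)b+(\partial_0b)a$, with $a,b\in M$ homogeneous. They lift to $(\partial a)b+(\partial b)a$. The natural map
$$\operatorname{Ker}\partial_0/K\to Y=\operatorname{Ker}\bigl(M/JM\to J/[J,J]\bigr)$$
is onto, since $\partial_0(JM)=[J,J]$. Its kernel is the image of $H_2(J)$ under $\partial_0a\wedge\partial_0b\mapsto(\partial_0a)b$. This is zero, because the Lie algebra $J$ is free.

Now $J/[J,J]$ is the kernel of $U(L)^r\to U(L)$, so $Y$ is the next kernel in the minimal resolution. Its minimal generators have the weights $\sigma_w$, $\ell(w)=3$, one for each $w$.

Write $w=s_iv$ with $\ell(v)=2$. Then $R_v$ is outer at $i$, and $\sigma_w=\sigma_v+(m+1)\alpha_i$, where $m=-\sigma_v(h_i)$. Since $(\operatorname{ad}e_i)^{m+1}S_v=0$ in $\mathfrak p_i$, there is a homogeneous element
$$z_w=e_i^{m+1}\xi_v-z'\in\operatorname{Ker}\partial_0,$$
where $z'$ involves only the $\xi_{s_is_j}$. By (5), the element $\partial(P_{\sigma_v}(e_i)\xi_v-z')$ lies in the ideal generated by the $R_{ij}$, and its height is less than that of $\sigma_w$. By the remark after Definition 4.2, it has a preimage of such a height. Thus $z_w$ lifts.

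Finally, $z_w$ is a minimal generator of $Y$. Otherwise its $\xi_v$-coefficient would show that $\sigma_{w'}=\sigma_v+l\alpha_i$ for some $w'$ of length 3 and some $0\le l\le m$. But $v\rho-l\alpha_i$ has the same norm as $\rho$ only for $l=0$ and $l=m+1$, and $l=0$ would give $w'=v$. So the $z_w$ generate $Y$. ∎

## 5. The points of the base

**5.1.** A *datum* consists of elements $u_i\in\mathfrak h$, each given up to $s_i$, and numbers $t_{ij}=t_{ji}$, which are zero unless $n_{ij}=1$ or $n_{ji}=1$. "Resonant at $i$" refers to 4.1 with $u=u_i$.

Call $i$ *active* if $u_i\ne0$. For an active $i$ put $\gamma_i=2\alpha_i$ if $u_i\in\mathbb Ch_i$, and $\gamma_i=\alpha_i$ otherwise.

Say that $j\ne i$ is *linked* to $i$ through the representative $u$ of $u_i$ if
$$\alpha_j(u)=\alpha_i(u)\ne0\quad\text{and}\quad\kappa u\ \text{represents } u_j\ \text{for some }\kappa\ne0 .$$
Being linked is a symmetric relation. It implies $\gamma_i=\alpha_i$ and $\gamma_j=\alpha_j$, and it determines $u$ and $\kappa$.

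**Definition 5.1.** A datum is *admissible* if the following hold for every active $i$.

**(A)** For each active $j\ne i$, either $\gamma_j$ is resonant at $i$, or $j$ is linked to $i$.

**(B)** Whenever $t_{jk}\ne0$, the weight $\alpha_j+\alpha_k$ is resonant at $i$. Here $i\in\{j,k\}$ is allowed.

**Theorem 5.2.** *The formulas*
$$\chi_{ij}(z)=\prod_{l=0}^{n_{ij}}\bigl(z-(\alpha_j+l\alpha_i)(u_i)\bigr),\qquad
q_{ij}=\begin{cases}\kappa\,\chi_{ij}(0)&\text{if } i,j \text{ are linked},\\-\alpha_i(u_j)&\text{otherwise, if }n_{ij}=0,\\ t_{ij}&\text{otherwise, if }n_{ij}=1,\\0&\text{otherwise, if }n_{ij}\ge2\end{cases}\tag{6}$$
*define a bijection between admissible data and points of $X(\mathbb C)$.*

In this section we prove that an admissible datum gives a flat collection, by checking (5). Conditions (A) and (B) have two immediate consequences for vertices $j,k$ which are not linked:
$$q_{jk}=0\ \text{ if } j \text{ is active},\qquad\chi_{jk}(0)=0\ \text{ if } u_k\notin\mathbb Ch_k.\tag{7}$$

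Fix $i$ and an outer relation $R_{jk}$. Write
$$\sigma=\sigma_{jk},\quad m=-\sigma(h_i),\quad\chi=\chi_{jk}=\sum c_lz^l,\quad q=q_{jk},\quad\gamma=\sigma-\alpha_j .$$
Call an element of $\mathfrak p_i$ *small* if $P_\sigma(B)$ kills it. By Lemma 4.1, $S_{jk}$ is small, and $e_j$ is small if $\gamma$ is resonant. For $k\ne i$ we have $m=n_{ik}+(n_{jk}+1)n_{ij}$.

**5.2.** Let $i$ be inactive. Then $B=\operatorname{ad}e_i$ and $P_\sigma=z^{m+1}$. We obtain a model by taking $\eta_j=u_j$ if $n_{ij}=0$, $\eta_j=-\frac12t_{ij}f_i$ if $n_{ij}=1$, and $\eta_j=0$ otherwise.

Suppose that $k\ne i$. Then $e_j$ and the $v_l$ in (4) are small. There remains the component
$$\zeta=\chi(\operatorname{ad}\eta_j)\eta_k-q\eta_j\in\mathfrak h+\mathbb Cf_i,$$
which is small if $m\ge2$.

If $m=1$, we may assume $n_{ij}=0$ and $n_{ik}=1$, exchanging $j$ and $k$ if $n_{jk}=0$. The space $\mathfrak h$ is small. The coefficient of $f_i$ is $-\frac12t_{ik}\,\chi(-\alpha_i(u_j))$, which vanishes by (B) at $j$, or because $u_j=0$.

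If $m=0$, then $\zeta=\chi(0)u_k-qu_j$. By (6) and (7) it lies in $\mathbb Ch_j+\mathbb Ch_k$, and so it commutes with $e_i$.

Suppose now that $k=i$, so that $m=(n_{ji}+1)n_{ij}-2$. The $v_l$ in (4) are again small. Other terms occur only if $t=t_{ij}\ne0$. If $n_{ij}\ge2$, the only other term is a multiple of $e_j$, which is small since $m\ge n_{ij}$.

If $n_{ij}=1$, the other terms are multiples of $e_j$, $h_i$ and $f_i$. For $n_{ji}\ge3$ all three are small. For $n_{ji}=2$ the first two are small, and the coefficient of $f_i$ is
$$-\tfrac12t^2c_2=\tfrac32t^2(\alpha_i+\alpha_j)(u_j),$$
which vanishes by (B). For $n_{ji}=1$, condition (B) gives $u_j=0$, and $(\operatorname{ad}b_j)^2e_i=S_{ji}+tb_j$. Thus $R_{ji}=S_{ji}$.

**5.3.** Let $i$ be active, and let $u$ represent $u_i$. Put $\eta_j=0$ if $j$ is not linked to $i$. Otherwise put
$$\eta_j=\kappa u\qquad\text{or}\qquad\eta_j=\kappa\bigl(s_iu+\alpha_i(u)^2f_i\bigr),$$
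according as the link goes through $u$ or through $s_iu$. The automorphism $\exp(\alpha_i(u)\operatorname{ad}f_i)$ takes the resulting elements $b_j$ to the ones attached in the same way to $s_iu$. So the two representatives play symmetric roles.

If $\alpha_j(u)=1$ and $v\in\mathfrak h$, then for every polynomial $\varphi$
$$\varphi(\operatorname{ad}(e_j+u))\,v=\varphi(0)v-\alpha_j(v)\bigl(\varphi(1)-\varphi(0)\bigr)e_j .\tag{8}$$
This identity for $j=i$, after rescaling, together with (7) shows that we have a model.

If $j$ is not linked to $i$, then the weight of every nonzero $c_l$ is resonant at $i$, by (A). In that case $c_lv_l$ is small whenever $v_l$ is a lowest weight vector.

**(a)** *Neither $j$ nor $k$ is linked to $i$, and $k\ne i$.* Here $R_{jk}=\sum c_lv_l-qe_j$. If $q\ne0$, then $j,k$ are linked, or $n_{jk}=0$ and $\gamma=\gamma_k$, or $n_{jk}=1$ and $t_{jk}\ne0$. In each case $\gamma$ is resonant.

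**(b)** *The vertex $j$ is not linked to $i$, and $k=i$.* Here
$$R_{ji}=\sum_{l\ge2}c_lv_l-c_1Be_j+c_0b_i-qe_j .\tag{9}$$
The sum is small, and the last term is small by (B).

If $c_0\ne0$, then $u\in\mathbb Ch_i$ by (7). The resonance of $(n_{ji}+1)\alpha_j$ then says that $m$ is even. Hence $P_\sigma(0)=0$, and $b_i$ is small.

If $c_1\ne0$, then $n_{ji}\alpha_j$ is resonant, and we need $P_{\alpha_j}\mid zP_\sigma$. If $\alpha_i(u)=0$, these are $z^{n_{ij}+1}$ and $z^{(n_{ji}+1)n_{ij}}$. Otherwise rescale so that $\alpha_i(u)=1$. The roots of $P_{\alpha_j}$ run from some $\lambda\le0$ to $\lambda'\ge0$. Those of $P_\sigma$ run from $\lambda+n_{ji}\lambda+1$ to $\lambda'+n_{ji}\lambda'-1$, where $n_{ji}\lambda$ is an integer. So they include all nonzero roots of $P_{\alpha_j}$.

In the remaining cases we rescale so that $\alpha_i(u)=1$ and $\kappa=1$ for all links at $i$. The roots of $P_\sigma$ are then $\sigma(u),\dots,\sigma(u)+m$.

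Let $j$ be linked to $i$ through $u$. Then $b_j=e_j+u$ and $\chi(\operatorname{ad}b_j)e_k=S_{jk}$. Suppose that $j$ is also linked to a vertex $k\neq i$ which is not linked to $i$ through $u$. This second link must go through $s_ju$, and therefore
$$\alpha_k(u)=-1-n_{jk}.\tag{10}$$

**(c)** *The vertex $j$ is linked through $u$, and $k$ is equal to $i$ or is linked through $u$.* Then $q=\chi(0)$ and $\chi(1)=0$. By (8), $R_{jk}=S_{jk}$.

**(d)** *The vertex $j$ is linked through $u$, and $k\ne i$ is not linked to $i$.* Then $R_{jk}=S_{jk}-q(e_j+u)$. If $q\ne0$, then $j,k$ are linked by (7). Now (10) gives $\sigma(u)=0$, and the resonance of $\alpha_k$ gives $n_{ik}\ge1$. Thus $m\ge n_{ij}+1$, and $e_j$ is small. So is $u$, since $B(B-1)u=0$.

**(e)** *The vertex $k$ is linked through $u$, and $j$ is not linked to $i$.* By (d) we may assume $n_{jk}\ge1$. Here
$$R_{jk}=\sum c_lv_l+c_0u-\bigl(c_1\alpha_j(u)+q\bigr)e_j .$$
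Suppose that the last coefficient is nonzero. If $n_{jk}=1$ and $t_{jk}\ne0$, then $\gamma$ is resonant by (B). Otherwise $c_1\alpha_j(u)\ne0$, or $j,k$ are linked. In both cases $n_{jk}\alpha_j$ is resonant and $\alpha_j(u)\neq0$; in the second case we use (10) with $j,k$ exchanged. So $n_{jk}\alpha_j(u)=-l$ with $1\le l\le n_{jk}n_{ij}$. Then $\gamma(u)=1-l$, and $\gamma$ is resonant.

If $c_0\ne0$, then $j,k$ are linked by (7), and $\alpha_j(u)$ is an integer between $-n_{ij}$ and $-1$. Hence $0$ and $1$ are roots of $P_\sigma$, and $u$ is small.

**(f)** *The vertex $j$ is linked through $u$, and $k$ through $s_iu$.* Then $\alpha_k(u)=-1-n_{ik}$ and $\alpha_j(s_iu)=1+n_{ij}$. The roots of $\chi$ are the integers from $-1-n_{ik}$ to $n_{jk}-1-n_{ik}$. By (8),
$$R_{jk}=S_{jk}+\chi(-1)f_i+\chi(0)s_iu-(1+n_{ij})\bigl(\chi(1)-\chi(0)\bigr)e_j-q(e_j+u).$$

If $j,k$ are not linked, then $q=\chi(0)=0$ by (7), and hence $\chi(-1)=0$. Either $\chi(1)=0$ as well, or $n_{jk}=1+n_{ik}$. In the latter case $\gamma(u)=0$, so $e_j$ is small.

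If $j,k$ are linked, the link goes through $s_ju$ and $s_ks_iu$. This gives $n_{jk}=n_{ik}$, $n_{kj}=n_{ij}$ and $q=-\chi(0)$. Thus $\chi(-1)=0$ and $\sigma(u)=0$. The component in $\mathfrak h$ is $\chi(0)(u+s_iu)$; it is killed by $B$, so it is small. Since $\gamma(u)=-1$, the vector $e_j$ is small if $n_{ik}\ge1$. If $n_{ik}=0$, then $n_{jk}=n_{ij}=0$ and $\chi=z+1$, so the coefficient of $e_j$ is zero.

This proves (5) in all cases. By Proposition 4.3, the collection (6) is flat.

## 6. Completeness of the list

**6.1.** Let $x\in X(\mathbb C)$. We first recover the $u_i$.

**Lemma 6.1.** *The polynomials $\chi_{ij}$ have the form* (6)*, for elements $u_i$ which are unique up to $s_i$.*

*Proof.* Let $X^i\subset X$ be the subscheme on which all coefficients with weights outside $\mathbb N\alpha_i$ vanish. It is a cone, so it admits a graded closed embedding in its tangent space at $0$. By Proposition 2.2 and Lemma 3.1, this space has dimension $d\le r$.

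Data with $t=0$ and $u_j=0$ for $j\ne i$ give a graded map $\mathfrak h\to X^i\subset\mathbb C^d$ under which only $0$ goes to $0$. Such a map is finite. Hence $d=r$ and the map is onto. Apply this to the point $x^{\{i\}}$. Uniqueness was noted in 4.1. ∎

**6.2.** Next we find the $q_{ij}$. The operators $\operatorname{ad}b_j$ are locally finite on $L_x$, because they are so on the generators.

**Lemma 6.2.** *If $\chi_{ij}(0)=0$ and $q_{ij}\ne0$, then $i$ is inactive and $n_{ij}\le1$.*

*Proof.* The nilpotent part $T$ of $B=\operatorname{ad}b_i$ is a derivation of $L_x$. Either $\chi_{ij}$ has simple roots, or it is a power of $z$. In both cases $R_{ij}$ gives $T^db_j=cb_i$ with $d\ge1$ and $c\ne0$.

If $i$ is active, then some $\chi_{ik}$ has a root $\lambda\ne0$. By flatness, $B$ has an eigenvector $y$ with this eigenvalue. By the Leibniz rule, $T^{dp}(\operatorname{ad}b_j)^py$ is a nonzero multiple of $y$, while $Ty=0$. So the vectors $(\operatorname{ad}b_j)^py$ are linearly independent. This contradicts local finiteness.

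Thus $B^{n+1}b_j=q_{ij}b_i$, where $n=n_{ij}$. Suppose that $n\ge2$. Grade the Lie algebra on two generators with this single relation by $\deg b_i=-1$, $\deg b_j=n$. It is the sum of $\mathbb Cb_i$ and the subalgebra generated by the $B^lb_j$, $l\le n$, which lies in nonnegative degrees. Hence
$$B^{np}(\operatorname{ad}b_j)^pb_i=\lambda_pb_i$$
for some numbers $\lambda_p$.

To compute them, send $b_i$ to $d/dz$ and $b_j$ to the appropriate multiple of $z^{n+1}d/dz$. We find that $\lambda_p$ is a nonzero multiple of $\prod_{l=0}^{p-1}(ln-n-1)$, which is not zero. So the vectors $(\operatorname{ad}b_j)^pb_i$ are linearly independent in $L_x$, again a contradiction. ∎

**Lemma 6.3.** *Let $\chi_{ij}(0)\ne0$. Then either $q_{ij}=0$ and $u_j\in\mathbb Ch_j$, or $i,j$ are linked and $q_{ij}$ is given by* (6).

*Proof.* Let $\mathcal T$ be the space of tangent vectors to $X$ at $x^{\{i\}}$ whose nonzero coordinates have weights in $\alpha_j+\mathbb Z\alpha_i$. By homogeneity, the coordinates of $x$ with these weights form an element of $\mathcal T$. They include $q_{ij}$ and the subleading coefficients of all $\chi_{jk}$.

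We first embed $\mathcal T$ in $Z^2$. Let $u$ represent $u_i$. The algebra at the point $x^{\{i\}}$ is $\mathbb C(e_i+u)\ltimes N_i$. A vector $\tau\in\mathcal T$ gives a deformation $L_\tau$ of it over $D=\mathbb C[\varepsilon]/(\varepsilon^2)$. This deformation is graded by $Q/\mathbb Z\alpha_i$, with $\deg\varepsilon=\alpha_j$. Put
$$\kappa=q_{ij}(\tau)/\chi_{ij}(0),\qquad y_j=b_j-\varepsilon\kappa b_i,\qquad y_k=b_k\quad(k\ne i,j).$$
Then $\chi_{ik}(B)y_k=0$ for all $k\ne i$. The $D$-subalgebra $N$ generated by all $B^ly_k$ is an ideal. Inspection of the degrees $0$ and $\alpha_j$ shows that $L_\tau=Db_i\oplus N$.

Thus $N$ is a first-order deformation of $N_i$ to which the derivation $B$ extends. Its class $c(\tau)\in Z^2$ is linear in $\tau$, has degree $-\alpha_j$, and is killed by $B$.

Suppose that $c(\tau)=0$. A graded trivialization of $N$ is the obvious one on the generators, since $\varepsilon N$ vanishes in their degrees. It embeds $L_\tau$ in $D\otimes(\mathfrak h\ltimes L)$, with
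$$b_i=e_i+u,\qquad b_j=e_j+\varepsilon\kappa(e_i+u),\qquad b_k=e_k .$$
The leading terms of the relations show that $e_j\mapsto\kappa e_i$, with all other generators sent to zero, defines a derivation of $L$. By Proposition 2.2 (i), $\kappa=0$. Then the relations are undeformed, and $\tau=0$. So $c$ is injective.

By Corollary 2.3 and the assumption $\chi_{ij}(0)\ne0$, we now have $\dim\mathcal T\le1$. Moreover, $\mathcal T=0$ unless $\alpha_j(u)=\alpha_i(u)\ne0$ for one of the representatives $u$. In that case the datum with $u_i=u_j=u$ and all else zero gives a point $x_0\in X$, and hence an element of $\mathcal T$ with $\kappa=1$.

Consequently $q_{ij}=0$ implies that all subleading coefficients of the $\chi_{jk}$ vanish, that is, $u_j\in\mathbb Ch_j$.

Let $q_{ij}\ne0$. Replace $x$ by $x^{\{i,j\}}$, and rescale so that $\alpha_i(u)=\alpha_j(u)=1$ and $\kappa=1$. The model of $x_0$ at $i$ from 5.3 is then a model of $x$. In it, each outer relation of $x_0$ with first index $j$ equals $S_{jk}$.

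Hence for $x$ the element $R_{jk}-S_{jk}$ is a combination of the linearly independent elements $(\operatorname{ad}b_j)^lb_k$, $l\le n_{jk}$, and also $b_j$ if $k=i$. Its coefficients are the differences between those of $x$ and of $x_0$.

All $\operatorname{ad}u$-eigenvalues occurring in this element are less than $\sigma_{jk}(u)$ by a positive integer, so none is a root of $P_{\sigma_{jk}}$. Looking at the lowest one in (5), we see that the element is zero. So $\chi_{jk}$ is the same for $x$ and $x_0$. If $n_{ij}=0$, this also holds for $\chi_{ji}=z+q_{ij}$. Therefore $u$ represents $u_j$. ∎

**6.3.** *End of the proof of Theorem 5.2.* Suppose that $n_{ij}=n_{ji}=1$, and put $y=[b_i,b_j]$. The coefficient of $y$ in the identity $[b_i,[b_j,y]]=[b_j,[b_i,y]]$ gives $q_{ij}=q_{ji}$. So we may put $t_{ij}=t_{ji}=q_{ij}$ if $n_{ij}=1$ and $i,j$ are not linked, and $t_{ij}=0$ for all other pairs.

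Linked vertices have $\chi_{ij}(0)\ne0$. Hence Lemmas 6.1–6.3 give the formulas (6). They also show that $q_{ij}=0$ whenever $i$ is active and not linked to $j$. So the formulas of 5.3 define a model at every active $i$, and (5) holds in it. It remains to verify admissibility at such an $i$.

If $\gamma_j=\alpha_j$, condition (A) follows from Lemma 6.3.

Let $\gamma_j=2\alpha_j$. We may assume that $\alpha_j$ is not resonant, so that $B$ is invertible on $V_j$. Pass to $x^{\{i,j\}}$, for which all $\eta_k$ vanish, and choose $k$ with $n=n_{jk}\ge1$. The coefficient of $z^{n-1}$ in $\chi_{jk}$ is nonzero, and $q_{jk}=0$. Separating the degrees in $\alpha_j$ in (5), we get
$$P_{\sigma_{jk}}(B)\,(\operatorname{ad}e_j)^{n-1}b_k=0 .$$
If $k\ne i$ or $n\ge3$, then $2\alpha_j$ is resonant by Lemma 4.1. If $k=i$, the equation says that $P_{\sigma_{ji}}(0)=0$ for $n=1$, and that $P_{\sigma_{ji}}(B)e_j=0$ for $n=2$. In both cases $2\alpha_j+\alpha_i$ is resonant, and hence so is $2\alpha_j$. This proves (A).

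Finally, let $n_{jk}=1$ and $t_{jk}\ne0$. Then $j$ is inactive, so in the model $b_j=e_j$ and $R_{jk}=S_{jk}-t_{jk}e_j$. Now (5) and Lemma 4.1 give (B).

The datum is unique, because (B) forces $t_{ij}=0$ for linked vertices. ∎

## 7. Examples

**7.1.** For a vertex with $\alpha_i(u_i)\ne0$, put $D_i^+=u_i/\alpha_i(u_i)$ and $D_i^-=h_i-D_i^+$. A weight is resonant at $i$ exactly when it takes nonpositive integer values on both $D_i^\pm$. Two vertices are linked exactly when they share one of these elements. These are the conditions that Luna [Lu] imposes on colours, with
$$\Sigma=\{\gamma_i: u_i\ne0\}\cup\{\alpha_j+\alpha_k:t_{jk}\ne0\}$$
in the role of the set of spherical roots.

Fix $\Sigma$, the links, the vertices with $\alpha_i(u_i)=0$, and the integers $l$ in all resonances. There are finitely many choices. For each of them the conditions are linear equations on the $D_i^+$ and on the remaining $u_i$. The nonzero numbers $\alpha_i(u_i)$ and $t_{jk}$ are arbitrary. Every irreducible component of $X$ is therefore the closure of one of these explicitly parametrized families. In particular, it is unirational.

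The tangent space is usually much larger than $X$.

**Proposition 7.1.** *Let $E$ be the number of pairs $\{i,j\}$ with $n_{ij}>0$, and $E'$ the number of pairs with $n_{ij},n_{ji}\ge2$. Then $\dim T_0X=r^2+E+E'$. In indefinite type this is $\dim H^2(L;L)$.*

*Proof.* By the proof of Lemma 6.1, the multiples of simple roots contribute $r^2$. Let $\mu=-\alpha_j-n\alpha_i$ with $n=n_{ij}\ge1$.

If $n=1$, or if $n,n_{ji}\ge2$, then $H^3(L;N_i)_\mu=0$ by (2). In the second case we use $m^2(-\alpha_i-\alpha_j)=0$, which follows from (3) and Proposition 2.2. So $\dim H^2_\mu=1$ by (3).

If $n\ge2$ and $n_{ji}=1$, a tangent vector of this weight has the single coordinate $q=q_{ij}$. Applying $B^{2n-1}$ to the relation $[b_j,Bb_j]=0$ gives
$$\Bigl(\tbinom{2n-1}{n+1}-\tbinom{2n-1}{n-1}\Bigr)\,q\,B^nb_j=0 .$$
Hence $q=0$. ∎

**7.2.** Let $r=2$, with $n_{12}=a$ and $n_{21}=b$ odd and at least 3. Then $\dim H^2(L;L)=6$, and the numbers $t_{ij}$ are absent. Data with at most one active vertex give two planes.

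If both vertices are active, then $\alpha_i(u_i)\ne0$. Put $\lambda_1=-\alpha_2(D_1^+)$ and $\lambda_2=-\alpha_1(D_2^+)$. Up to the choice of representatives, the admissible pairs $(\lambda_1,\lambda_2)$ are $(-1,-1)$, $(a/2,b/2)$, and the integer pairs with $0\le\lambda_1<a/2$, $0\le\lambda_2<b/2$.

**Corollary 7.2.** *In this case the reduced base of the miniversal deformation is the union of $4+(a+1)(b+1)/4$ irreducible algebraic surfaces.*

**7.3.** The dimension of the base can be read off in the same way.

**Corollary 7.3.** *If the Dynkin diagram is a simply laced tree, then $\dim X=\lfloor(r+1)^2/4\rfloor$.*

*Proof.* By (B), an edge with $t_{jk}\ne0$ has inactive ends. So $\Sigma$ is linearly independent; let $s=|\Sigma|$. In each family of 7.1, the values of $u_i$ on $\Sigma$ are fixed multiples of $\alpha_i(u_i)$. Thus each element of $\Sigma$ contributes at most $r-s+1$ parameters.

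The bound $s(r-s+1)$ is attained. Take any set $J$ of $s$ active vertices, put $t=0$, and require $\alpha_j(u_i)=0$ for distinct $i,j\in J$. ∎

For $E_{10}$ we get $\dim H^2(L;L)=109$ and $\dim X=30$. There are at least $\binom{10}{5}+\binom{10}{6}=462$ components of dimension 30.

**7.4.** The data with all $u_i=0$ give the electrical Lie algebras of edge type [BGG]. The datum with $u_i=h_i$ for all $i$ and $t=0$ gives Berman's presentation [Be] of the fixed subalgebra of the Chevalley involution.

**Corollary 7.4.** *For a simply laced Kac–Moody algebra of indefinite type, the fixed subalgebra of the Chevalley involution has no nontrivial formal one-parameter deformations.*

*Proof.* Near this point of $X$ all vertices are active, so $t=0$. There are no links, and $\alpha_j$ is not resonant at a neighbour of $j$. Hence $u_j\in\mathbb Ch_j$ for all $j$, and the reduced scheme of $X$ is locally a single orbit of the torus.

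By Theorem 3.2, a one-parameter deformation is induced by an arc in this orbit. The arc lifts to the torus, and rescaling the generators trivializes the deformation. ∎
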